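\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newcommand{\SNR}{\text{SNR}}
\newcommand{\INR}{\text{INR}}
\newcommand{\Oone}{\mathcal{O}(1)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title{A Short Proof of the $\mathcal{O}(1)$ Capacity of the $N+1$ User
Symmetric SIMO Gaussian Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gou and Jafar found the symmetric capacity of the $N+1$ user,
$1\times N$ symmetric single input multiple output (SIMO) Gaussian
interference channel up to a constant that depends on neither the
signal-to-noise ratio (SNR) nor the interference-to-noise ratio (INR).
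We give a short, self-contained proof of their theorem, for every $N$
and every interference regime. The converse attaches to each
transmitter one number, the information carried by a noisy scalar copy
of its codeword. For any reliable code, these numbers obey the
constraints on the common rates of a Han-Kobayashi scheme, up to a
constant. This one inequality replaces both the many-to-one outer bound
and the weighted sum rate outer bound of the original proof. The inner
and outer bounds then involve the same determinants, and one use of the
Cauchy-Binet formula evaluates all of them. The sum capacity within
$\mathcal{O}(1)$ and the generalized degrees of freedom (GDOF) come out
of the same argument.
\end{abstract}

\section{Introduction}
Much of what is known about Gaussian interference channels takes the
form of capacity approximations. For two users, Etkin, Tse and Wang
\cite{ETW} showed that a Han-Kobayashi scheme \cite{HK} whose private
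signals reach the other receiver at the noise level is optimal within
one bit. Gou and Jafar \cite{GJ} obtained a counterpart for $N+1$
single antenna transmitters and $N+1$ receivers with $N$ antennas each.
When the direct links share one SNR and the cross links share one INR,
they determined the symmetric capacity within $\Oone$, with no symmetry
imposed on the directions of the channel vectors.

Most of the work in \cite{GJ} lies in the converse, which needs two
different multiuser outer bounds. One lets $N$ users cooperate in a
many-to-one channel. The other bounds
$R_1+2(R_2+\cdots+R_N)+R_{N+1}$ through two telescoping chains of side
information, suggested by a deterministic channel. Each bound is then
evaluated by computing conditional covariance matrices. Later work on
multiple antenna networks proceeds along similar lines. Mohapatra and
Murthy \cite{MM} extend both bounds to transmitters with several
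antennas. Bae, Lee and Kang \cite{BLK} treat three users with unequal
cross links, reading the side information for each bound off a
deterministic model. The purpose of this paper is to show that the
theorem of \cite{GJ} needs none of these constructions.

\subsection{Motivating Example}
The following informal count contains the idea. Take $N=2$ and
$\SNR=\INR^2$, let $t=\log\INR$, and ignore constants. Suppose each
user has rate $R$, of which $c$ bits are visible through a link of
strength INR. The other $R-c$ bits arrive at the desired receiver with
power at most $\SNR/\INR=\INR$, so
\[
R-c\le t .
\]
Now tell a receiver the visible part of its own signal. What remains
occupies two dimensions of $t$ bits each. From it the receiver learns
its own $R-c$ remaining bits, and then, by subtraction and matrix
inversion, the $c$ visible bits of each interferer. So
\[
(R-c)+2c\le 2t .
\]
The sum of the two inequalities is $R\le\frac32t=\frac34\log\SNR$,
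which is the correct answer. Lemma \ref{lem:outer} below defines $c$
for an arbitrary code and makes this count rigorous.

\subsection{Overview of Results}
We prove the $\Oone$ capacity theorem of \cite{GJ} and its GDOF form
(Theorems 3 and 2 of the arXiv version), for both the symmetric
capacity and the sum capacity. The two halves of the proof relate to
earlier work as follows.
\begin{enumerate}
\item[1.] Achievability:
\begin{itemize}
\item Similarity: The code is the one used in \cite{GJ} for weak
interference, with the power split of \cite{ETW}.
\item Difference: The same code serves for strong interference, and all
its rate constraints are read from one formula, which the converse uses
as well.
\end{itemize}
\item[2.] Converse:
\begin{itemize}
\item Similarity: Side information made of an interfering signal with
fresh noise was used for two users by Telatar and Tse \cite{TT}. The
number that we attach to a transmitter is a disturbance rate in the
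sense of Bandemer and El Gamal \cite{BE}, who also bound its difference
from the message rate. The accounting mirrors that for injective
deterministic channels, solved for two users by El Gamal and Costa
\cite{EC}, for three in \cite{GJ}, and for any number by Kiamari and
Avestimehr \cite{KA}. In particular, the inequalities of Lemma
\ref{lem:outer} have the form of the rate-split constraints in
\cite{KA}.
\item Difference: Those deterministic models assume that a transmitter
causes the same interference at all receivers, and that the entropy of
the total interference is a sum over transmitters. The Gaussian channel
has neither property, and \cite{GJ} cancels the interference entropies
exactly through its chains of side information. We observe that both
properties are restored by inverting the interference matrix and adding
a constant amount of noise. Each receiver can then be examined alone,
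and an average over the receivers finishes the proof.
\end{itemize}
\end{enumerate}
Apart from basic information inequalities, the only result we quote is
the random coding theorem for the multiple access channel (MAC). The
other results of \cite{GJ}, on the deterministic channel and on the
numerical gap and strong interference region for three users, are
neither used nor reproved here.

\section{Preliminaries}
\subsection{Channel Model}
Let $N\ge1$, $K=N+1$ and $\cA=\{1,\ldots,K\}$. Receiver $j\in\cA$ wants
the message of Transmitter $j$ and observes
\begin{equation}
\bY_j=\sum_{i\in\cA}\sqrt{P_{ji}}\,\bH_{ji}x_i+\bZ_j,\qquad
P_{jj}=\SNR,\quad P_{ji}=\INR\ \ (i\ne j).
\end{equation}
The inputs $x_i\in\mathbb{C}$ have average power at most $1$, the
$\bH_{ji}\in\mathbb{C}^N$ are fixed unit vectors, and
$\bZ_j\sim\mathcal{CN}(\mathbf{0},\bI)$ is i.i.d.\ over time. As in
\cite{GJ}, the channel vectors are in general position. All we need is
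that, at each receiver, any $N$ of the $N+1$ vectors are linearly
independent. This holds almost surely when their directions have a
joint density.

Let $\bG_j$ be the $N\times N$ matrix with columns $\bH_{ji}$,
$i\ne j$, and put
\[
\sigma=\max_j\|\bG_j^{-1}\|,
\]
where $\|\cdot\|$ is the operator norm. Since the columns are unit
vectors, $\sigma\ge1$. For $\cB\subseteq\cA$ we write
$\cB^c=\cA\setminus\cB$ and $x_\cB=(x_i)_{i\in\cB}$, and we abbreviate
$x_{\cA\setminus\{j\}}$ to $x_{-j}$. Logarithms are to base $2$, and
$\log^+a=\log\max\{1,a\}$.

\subsection{Generalized Degrees of Freedom}
The symmetric capacity $C_{\text{sym}}$ is the largest $R$ such that
$(R,\ldots,R)$ lies in the capacity region, and $C_\Sigma$ is the sum
capacity. Thus $C_{\text{sym}}\le C_\Sigma/K$. The GDOF per user,
$d_{\text{sym}}(\alpha)$, is the limit of $C_{\text{sym}}/\log\SNR$ as
$\SNR\to\infty$ with $\INR=\SNR^\alpha$.

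\subsection{$\mathcal{O}(1)$ Approximation}
Throughout, $\Oone$ is a quantity whose absolute value is bounded in
terms of $N$ and the channel vectors alone. We need one estimate, of
the kind used in \cite{PBT,GJ}. It says that $N$ antennas collect the
$N$ strongest of $N+1$ signals.

\begin{lemma}\label{lem:det}
Let $Q_1,\ldots,Q_K\ge0$ and $\ell_i=\log^+Q_i$. For every $j$,
\[
\log\det\Big(\bI+\sum_{i}Q_i\bH_{ji}\bH_{ji}^\dagger\Big)
=\sum_i\ell_i-\min_i\ell_i+\Oone .
\]
\end{lemma}
\begin{IEEEproof}
We have
$\sigma^{-2}\bI\preceq\sum_i\bH_{ji}\bH_{ji}^\dagger\preceq K\bI$, so
putting this sum in place of $\bI$ changes the left side by $\Oone$.
By the Cauchy-Binet formula,
\[
\det\Big(\sum_i(1+Q_i)\bH_{ji}\bH_{ji}^\dagger\Big)
=\sum_k|\Delta_k|^2\prod_{i\ne k}(1+Q_i),
\]
where $\Delta_k\ne0$ is the determinant of the vectors $\bH_{ji}$,
$i\ne k$. The right side is within constant factors of the largest of
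the $K$ products, which is the one omitting the smallest $Q_i$.
Finally, $0\le\log(1+Q_i)-\ell_i\le1$.
\end{IEEEproof}

\section{The Symmetric Capacity within $\mathcal{O}(1)$}
We first prove the result in a form that does not distinguish between
regimes. Let
\[
s=\log^+\SNR,\qquad t=\log^+\INR,\qquad m=\min\{s,t\},\qquad p=s-m,
\]
and
\begin{equation}\label{cstar}
c^\star=\min\Big\{m,\ \frac{Nt-\min\{p,t\}}{N},\ \frac{Nt}{N+1}\Big\}.
\end{equation}
Up to constants, $p$ will be the private rate and $c^\star$ the common
rate.

\begin{theorem}\label{thm:main}
For all SNR and INR, both $C_{\text{sym}}$ and $C_\Sigma/K$ equal
$p+c^\star+\Oone$.
\end{theorem}

No user can exceed its interference-free capacity, so
\begin{equation}\label{single}
C_\Sigma/K\le\log(1+\SNR)\le s+1=p+m+1 .
\end{equation}
If $\INR\le1$, then $p+c^\star=s$. Gaussian codebooks, with Receiver
$j$ projecting on $\bH_{jj}$ and treating interference as noise,
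achieve $\log(1+\SNR/K)\ge s-\log K$. This settles the case $\INR\le1$.

From now on $\INR>1$. For $\cB\subseteq\cA$, consider the covariance of
$\bY_j$ when the users in $\cB$ have power $1$ and the rest have power
$1/\INR$:
\[
\Sigma_j(\cB)=\bI+\sum_{i\in\cB}P_{ji}\bH_{ji}\bH_{ji}^\dagger
+\sum_{i\notin\cB}\frac{P_{ji}}{\INR}\bH_{ji}\bH_{ji}^\dagger,
\qquad D_j(\cB)=\log\det\Sigma_j(\cB).
\]
Apply Lemma \ref{lem:det}. An interferer $i\ne j$ has $\ell_i=t$ if
$i\in\cB$ and $\ell_i=0$ otherwise. The desired user has $\ell_j=p+m$
if $j\in\cB$ and $\ell_j=p$ otherwise. In the three cases below,
$\min_i\ell_i$ is $0$, $\min\{p,t\}$ and $m$, respectively. Hence
\begin{equation}\label{table}
D_j(\cB)=p+\Oone+
\begin{cases}
t\,|\cB\setminus\{j\}|+m\,|\cB\cap\{j\}|
 &\text{if $\cB$ omits some $i\ne j$},\\
Nt-\min\{p,t\} &\text{if }\cB=\cA\setminus\{j\},\\
Nt &\text{if }\cB=\cA .
\end{cases}
\end{equation}
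In particular $D_j(\emptyset)=p+\Oone$.

\subsection{Inner Bound}
We use the random coding theorem for the Gaussian MAC
\cite[Chs.~4 and 9]{EK} in the following form. Let $\bY$ be a linear
function of independent Gaussian inputs $v_i$, plus independent
memoryless Gaussian noise with nonsingular covariance. Draw independent
codebooks of rates $r_i$, with i.i.d.\ entries distributed as $v_i$. If
$\sum_{i\in\cB}r_i<I(v_\cB;\bY|v_{\cB^c})$ for every nonempty set $\cB$
of inputs, then the error probability of joint decoding, averaged over
the codebooks, tends to zero with the block length.

Transmitter $i$ sends $x_i=v_i+v_i'$, the sum of a common and a private
codeword. The codebooks are independent, with entries
$v_i\sim\mathcal{CN}(0,1-1/\INR)$ and $v_i'\sim\mathcal{CN}(0,1/\INR)$.
Averaged over the codebooks, the private codewords act as memoryless
Gaussian noise.

Receiver $j$ first decodes all $K$ common codewords. Given $v_{\cB^c}$,
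the covariance of $\bY_j$ is $\Sigma_j(\cB)$. By \eqref{table},
\eqref{cstar} and $t\ge m$,
\begin{equation}\label{common}
I(v_\cB;\bY_j|v_{\cB^c})=D_j(\cB)-D_j(\emptyset)\ge|\cB|\,c^\star-\Oone .
\end{equation}
The receiver then subtracts the common codewords and projects on
$\bH_{jj}$. The noise and each of the $N$ other private codewords now
have power at most $1$. So its own private codeword can be decoded at
any rate below
\begin{equation}\label{private}
\log\Big(1+\frac{\SNR}{K\,\INR}\Big)\ge p-\log K .
\end{equation}
For a large enough constant $\gamma$, the common rate
$\max\{c^\star-\gamma,0\}$ and the private rate $\max\{p-\gamma,0\}$
are therefore decodable at all receivers. (A layer of rate zero has one
known codeword and needs no decoding.) A union bound over the $2K$
decoding steps gives a reliable code. As usual, an arbitrarily small
reduction of the codebook variances enforces the power constraint. Thus
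\begin{equation}\label{inner}
C_{\text{sym}}\ge p+c^\star-2\gamma .
\end{equation}

\subsection{Outer Bound}
Take any sequence of codes with rates $R_1,\ldots,R_K$, block length
$n\to\infty$ and vanishing error probability. The messages are
independent and uniform, so the codewords $x_i^n$ are independent.
Define
\[
u_i=x_i+w_i,\qquad c_i=\frac1nI(x_i^n;u_i^n),
\]
where the $w_i\sim\mathcal{CN}(0,\sigma^2/\INR)$ are i.i.d.\ over users
and time, and independent of everything else. The code need not split
its messages in any way. Nevertheless $c_i$ behaves like a common rate,
and $R_i-c_i$ like a private rate.

\begin{lemma}\label{lem:outer}
There is a sequence $\epsilon_n\to0$ such that, for every $j$ and every
$\cB\subseteq\cA$,
\[
R_j-c_j+\sum_{i\in\cB}c_i\le D_j(\cB)+N\log\sigma^2+\epsilon_n .
\]
\end{lemma}
\begin{IEEEproof}
We bound $I(x_\cA^n;\bY_j^n)$ from below and from above.

Given $x_j$, observing $\bY_j$ is equivalent to observing
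$x_{-j}+\bG_j^{-1}\bZ_j/\sqrt{\INR}$. The noise in this vector has
covariance at most $(\sigma^2/\INR)\bI$. Adding independent Gaussian
noise makes the covariance exactly $(\sigma^2/\INR)\bI$, which gives
the channel from $x_{-j}$ to $u_{-j}$. By data processing and the
independence of the users,
$I(x_{-j}^n;\bY_j^n|x_j^n)\ge I(x_{-j}^n;u_{-j}^n)=n\sum_{i\ne j}c_i$.
With Fano's inequality, this gives
\begin{equation}\label{below}
I(x_\cA^n;\bY_j^n)=I(x_j^n;\bY_j^n)+I(x_{-j}^n;\bY_j^n|x_j^n)
\ge n\Big(R_j-\epsilon_n+\sum_{i\ne j}c_i\Big).
\end{equation}

For the other direction, reveal $u_{\cB^c}$ and subtract it from the
output, leaving
\[
\bT=\bY_j-\sum_{i\notin\cB}\sqrt{P_{ji}}\,\bH_{ji}u_i
=\bZ_j+\sum_{i\in\cB}\sqrt{P_{ji}}\,\bH_{ji}x_i
-\sum_{i\notin\cB}\sqrt{P_{ji}}\,\bH_{ji}w_i .
\]
The summands on the right are independent and $\sigma\ge1$, so the
covariance of $\bT$, averaged over time, is at most
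$\sigma^2\Sigma_j(\cB)$. The Gaussian maximum entropy bound and the
concavity of $\log\det$ give
$h(\bT^n)\le n\log\det(\pi e\sigma^2\Sigma_j(\cB))$. Also
$h(\bY_j^n|u_{\cB^c}^n)=h(\bT^n|u_{\cB^c}^n)\le h(\bT^n)$. Therefore
\begin{align}
I(x_\cA^n;\bY_j^n)
&\le I(x_\cA^n;u_{\cB^c}^n)+I(x_\cA^n;\bY_j^n|u_{\cB^c}^n)\notag\\
&=n\sum_{i\notin\cB}c_i+h(\bY_j^n|u_{\cB^c}^n)-h(\bZ_j^n)\notag\\
&\le n\Big(\sum_{i\notin\cB}c_i+D_j(\cB)+N\log\sigma^2\Big).
\label{above}
\end{align}
Compare \eqref{below} with \eqref{above}, and use
$\sum_{i\ne j}c_i-\sum_{i\notin\cB}c_i=\sum_{i\in\cB}c_i-c_j$.
\end{IEEEproof}

Let $\bar R$ and $\bar c$ be the averages of the $R_i$ and of the
$c_i$. Apply Lemma \ref{lem:outer} with $\cB=\emptyset$,
$\cB=\cA\setminus\{j\}$ and $\cB=\cA$, insert \eqref{table}, and
average over $j$. With one common $\delta=\Oone+\epsilon_n$, we get
\begin{align}
\bar R-\bar c&\le p+\delta,\label{o1}\\
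\bar R+(N-1)\bar c&\le p+Nt-\min\{p,t\}+\delta,\label{o2}\\
\bar R+N\bar c&\le p+Nt+\delta.\label{o3}
\end{align}
Add $N-1$ times \eqref{o1} to \eqref{o2}, and $N$ times \eqref{o1} to
\eqref{o3}. The unknown $\bar c$ cancels, leaving
\[
\bar R\le p+\frac{Nt-\min\{p,t\}}{N}+\delta
\qquad\text{and}\qquad
\bar R\le p+\frac{Nt}{N+1}+\delta .
\]
Let $n\to\infty$. Together with \eqref{single}, these bounds give
$C_\Sigma/K\le p+c^\star+\Oone$. In view of \eqref{inner} and
$C_{\text{sym}}\le C_\Sigma/K$, Theorem \ref{thm:main} is proved.

{\it Remark}: The last two bounds on $\bar R$ are the ones that
\cite{GJ} obtains from the weighted sum rate bound and from the
many-to-one bound, respectively. Here they differ only in whether
Receiver $j$ is shown the noisy copy $u_j$ of its own signal.

\section{Interference Regimes and Generalized Degrees of Freedom}
It remains to write Theorem \ref{thm:main} regime by regime, as it is
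stated in \cite{GJ}.

\begin{theorem}[Gou and Jafar]\label{thm:regimes}
For $\SNR\ge1$, both $C_{\text{sym}}$ and $C_\Sigma/K$ are within
$\Oone$ of
\[
\begin{cases}
\log\SNR & \log\INR\le0\\
\log\SNR-\frac1N\log\INR & 0\le\log\INR\le\frac12\log\SNR\\
\frac{N-1}{N}\log\SNR+\frac1N\log\INR
 & \frac12\log\SNR\le\log\INR\le\frac{N+1}{2N+1}\log\SNR\\
\log\SNR-\frac1{N+1}\log\INR
 & \frac{N+1}{2N+1}\log\SNR\le\log\INR\le\log\SNR\\
\frac{N}{N+1}\log\INR
 & \log\SNR\le\log\INR\le\frac{N+1}{N}\log\SNR\\
\log\SNR & \log\INR\ge\frac{N+1}{N}\log\SNR .
\end{cases}
\]
Consequently,
\[
d_{\text{sym}}(\alpha)=
\begin{cases}
1-\frac{\alpha}{N} & 0\le\alpha\le\frac12\\
\frac{N-1+\alpha}{N} & \frac12\le\alpha\le\frac{N+1}{2N+1}\\
1-\frac{\alpha}{N+1} & \frac{N+1}{2N+1}\le\alpha\le1\\
\frac{N\alpha}{N+1} & 1\le\alpha\le\frac{N+1}{N}\\
1 & \alpha\ge\frac{N+1}{N},
\end{cases}
\]
and $C_\Sigma/(K\log\SNR)$ has the same limit.
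\end{theorem}
\begin{IEEEproof}
If $t\le s$, then $p=s-t$ and
\[
p+c^\star=s-\max\Big\{\frac{\min\{t,s-t\}}{N},\ \frac{t}{N+1}\Big\}.
\]
The maximum equals $t/N$ up to $t=s/2$, then $(s-t)/N$ up to
$t=\frac{N+1}{2N+1}s$, and $t/(N+1)$ afterwards. This gives the first
four lines, the first being the case $t=0$. If $t\ge s$, then $p=0$ and
$c^\star=\min\{s,\frac{N}{N+1}t\}$, which gives the last two. For the
GDOF, put $t=\alpha s$, divide by $s$ and let $s\to\infty$.
\end{IEEEproof}

\section{Conclusion}
The $\Oone$ capacity of the $N+1$ user, $1\times N$ symmetric SIMO
interference channel follows from one determinant estimate, the MAC
coding theorem, and one information inequality at a single receiver.
The structural fact behind the converse is that a receiver which knows
its own codeword can simulate a noisy copy of every other codeword, and
that the noise level of these copies can be taken to be the same at all
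receivers. Every code therefore has well defined ``common rates'', and
the converse can work with them directly.

\begin{thebibliography}{11}

\bibitem{ETW}
R.~H. Etkin, D.~N.~C. Tse and H.~Wang, ``Gaussian interference channel
capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~54,
no.~12, 2008.

\bibitem{HK}
T.~S. Han and K.~Kobayashi, ``A new achievable rate region for the
interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~1,
1981.

\bibitem{GJ}
T.~Gou and S.~A. Jafar, ``Capacity of a class of symmetric SIMO
Gaussian interference channels within $\mathcal{O}(1)$,''
arXiv:0905.1745, 2009. Journal version: ``Sum capacity of a class of
symmetric SIMO Gaussian interference channels within
$\mathcal{O}(1)$,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~4,
2011.

\bibitem{MM}
P.~Mohapatra and C.~R. Murthy, ``On the generalized degrees of freedom
of the $K$-user symmetric MIMO Gaussian interference channel,''
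arXiv:1105.5306, 2011.

\bibitem{BLK}
J.~H. Bae, J.~Lee and I.~Kang, ``The GDOF of 3-user MIMO Gaussian
interference channel,'' arXiv:1207.5010, 2012.

\bibitem{TT}
E.~Telatar and D.~Tse, ``Bounds on the capacity region of a class of
interference channels,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory},
2007.

\bibitem{BE}
B.~Bandemer and A.~El Gamal, ``Communication with disturbance
constraints,'' arXiv:1103.0996, 2011.

\bibitem{EC}
A.~El Gamal and M.~H.~M. Costa, ``The capacity region of a class of
deterministic interference channels,'' \emph{IEEE Trans. Inf. Theory},
vol.~28, no.~2, 1982.

\bibitem{KA}
M.~Kiamari and A.~S. Avestimehr, ``Capacity region of the symmetric
injective $K$-user deterministic interference channel,''
arXiv:1705.00412, 2017.

\bibitem{PBT}
P.~A. Parker, D.~W. Bliss and V.~Tarokh, ``On the degrees-of-freedom of
the MIMO interference channel,'' in \emph{Proc. Conf. Information
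Sciences and Systems}, 2008.

\bibitem{EK}
A.~El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge
University Press, 2011.

\end{thebibliography}
\end{document}
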